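# Presampling Tapes and a Near-Logarithmic Lower Bound for Randomized Consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A content-oblivious adversary schedules a shared-memory protocol knowing which register each process is about to read or write, but none of the values. Since 1997, consensus has been known to be solvable against this adversary in $O(\log n)$ expected steps per process. Whether this can be improved has remained open. To our knowledge, no published lower bound for binary consensus in this model exceeds a constant.

We prove a lower bound of $\Omega(\log n/\log\log n)$. This determines the complexity up to a factor of $\log\log n$, which we do not close. The bound allows unboundedly many multi-writer registers of unbounded size. It extends to protocols that err with probability close to one, to weak shared coins, and to set agreement. The proof uses a scheduling strategy that resembles the presampling tapes of asynchronous coupling proofs, and analyzes that strategy by an erasure argument.

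## 1 Introduction

Wait-free consensus cannot be solved deterministically with read/write registers [19]. Randomization makes it solvable, at a cost that depends on what the scheduler can see. Against a scheduler that sees everything, the total cost is $\Theta(n^2)$ steps [8]. Against one that fixes the schedule in advance, $O(\log\log n)$ steps per process suffice [5].

Between these lies the *content-oblivious*, or *value-oblivious*, adversary, which reacts to the pattern of memory accesses but cannot inspect data. Following work of Aumann and Bender [11] and Chandra [15], Aumann [10] solved consensus against it in $O(\log n)$ expected steps per process. Aspnes's survey [3] asks whether this is the best possible.

The obstacle to a lower bound is that processes can agree on a coin the adversary never sees. Consider the following code for process $p$:

$$\mathit{shared}\;\triangleq\; X\leftarrow \mathsf{flip}();\ \mathbf{return}\ \mathsf{read}(X).$$

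If all the writes go first, everybody returns the same hidden bit. The adversary can prevent this by holding writers back and releasing one before each read. That remedy is unavailable for

$$\mathit{private}\;\triangleq\; X_p\leftarrow \mathsf{flip}();\ \mathbf{return}\ \mathsf{read}(X_1),$$

since $X_1$ has only one writer. Here the adversary must foresee that $X_1$ will be popular and keep it unwritten, while letting most other writes through. In a general protocol, which registers become popular depends on the adversary's own earlier choices.

Our approach resembles an idea of Gregersen, Aguirre, Haselwarter, Tassarotti and Birkedal [18]. Their logic Clutch separates the moment a value is sampled from the moment it is used, by storing it on a labelled *presampling tape*. This lets a proof couple events that happen at different times, and an *erasure* lemma shows that presampling does not alter the outcome. We observe that a delayed write is like a presampled value, and our scheduler builds its tapes out of waiting processes.

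The contributions are as follows.

- An $\Omega(\log n/\log\log n)$ lower bound for binary consensus against a content-oblivious adversary. With [5], it separates this adversary almost exponentially from the oblivious one.
- A scheduler that serves reads from tapes of waiting writers, and predicts future reads through a fixed point.
- A quantitative erasure theorem: under this scheduler, counts of processes have variance at most about twice their mean, whatever the protocol.
- The same lower bound for conciliators, weak shared coins and set agreement.

## 2 Key Ideas

Throughout, $n$ is larger than a suitable absolute constant and
$$T=\Big\lfloor \frac{\ln n}{30\ln\ln n}\Big\rfloor .$$
A protocol is *valid* if every decided value is the input of some process.

**Theorem 2.1 (Lower bound).** *Let $k\ge1$. For every valid $n$-process protocol with inputs in $\{0,\dots,k\}$, there are inputs and a deterministic content-oblivious adversary such that, with probability at least $1-24(k+1)^2/\sqrt n$, either some process needs more than $T$ steps or all $k+1$ values are decided.*

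*Tapes of waiting writers.* The execution proceeds in $T$ layers. A process about to write receives a random label. With label $0$ it may write and go on. With label $j>0$ it waits on a tape, to serve a single read in layer $j$. As in Clutch, labels are chosen without regard to the sampled values. A register with few writers cannot fill its tapes, so it is instead allowed one unserved read per layer.

*Opening times.* Every register $R$ has an opening time $\tau_R$. Before that time nobody writes $R$, so it may be read freely. We want $R$ to open when the expected number of writers held back is proportional to the expected number of reads still to come. Both quantities depend on all the opening times, so we obtain them as a fixed point. The same fixed point selects an input distribution under which all decisions are equally likely.

*Erasure.* Expectations are useful only if the actual counts stay near them. We presample all randomness in an array and study the effect of blanking one cell. This disturbs only a few other processes, though possibly many layers later. We restore agreement between the two runs by blanking those processes' cells too, whenever they come up. Most cells are blank anyway, so the repair is rarely needed and the disturbance dies out.

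*Example.* In $\mathit{shared}$, each surviving reader is served by a different waiting writer, so the readers return independent bits. In $\mathit{private}$, the fixed point opens $X_2,\dots,X_n$ at once and keeps $X_1$ closed until almost all its readers have passed.

## 3 Preliminaries and the Model

Processes $1,\dots,n$ communicate through a countable set $\mathcal R$ of atomic multi-writer registers with fixed initial values. They may use their identifiers and perform arbitrary local computation. A *step* reads or writes one register.

Before its $a$-th step, process $p$ draws an independent private coin $\gamma_{p,a}$ from a countable set. Its local state and this coin determine whether it decides and halts or, if not, its pending operation. We treat a halted process as reading a dummy register that nobody writes. Such reads are not real steps.

**Definition 3.1.** A *content-oblivious adversary* chooses the next process to move from the types and locations of past and pending operations, and from which processes have halted. It sees neither coins, local states, nor values read or written.

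The *expected individual step complexity* is the expected maximum number of steps taken by a process, for the worst inputs and adversary.

For a random vector $Z$, write $\operatorname{Var}Z=\mathbb E\|Z-\mathbb EZ\|^2$. We use two classical results.

**Lemma 3.2 (Efron–Stein [13, Theorem 3.1]).** *Let $Z$ be a bounded function of independent variables $\xi_1,\dots,\xi_n$, and let $Z_i$ be any bounded function of the variables other than $\xi_i$. Then $\operatorname{Var}Z\le\sum_i\mathbb E\|Z-Z_i\|^2$.*

The cited statement is real-valued. Summing over coordinates extends it to $\ell^2$.

**Lemma 3.3 (Schauder–Tychonoff [21]).** *A continuous map from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point.*

## 4 The Tape Scheduler

Set
$$L=\lceil10\ln n\rceil,\qquad S=L^2,\qquad \rho=L^{-8},$$
so that $T+1\le L$. The scheduler is parameterized by an input distribution $\theta$ on $\{0,\dots,k\}$ and opening times $\tau\in[0,T]^{\mathcal R}$.

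### 4.1 Presampling

We draw an array $\omega$ of independent cells $\omega_{p,a}$, for $1\le p\le n$ and $1\le a\le T+1$. A cell is *blank* with probability $1-\rho$. Otherwise it contains the following independent items:

- the coin $\gamma_{p,a}$ and, if $a=1$, an input drawn from $\theta$;
- a *label*, uniform in $\{0,\dots,T\}$;
- a *phase* $u$ and a *position* $z$, both uniform in $[0,1]$.

The coin and the input belong to the process. Everything else, including whether the cell is blank, is the scheduler's own randomness. A process whose first cell is blank also gets an input from $\theta$, but this input does not affect the layers.

### 4.2 Layers

All processes are *running* at layer $1$. Process $p$ is *active* at layer $a$ if it is running and $\omega_{p,a}$ is not blank. It is then a *reader* or a *writer* of some register $R$. It is *early* if $a-1+u<\tau_R$, and *late* otherwise. From now on, readers and writers are always understood to be active.

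The *tape* $(R,j)$ consists of the writers of $R$ from layers at most $j$ that have label $j$. The *queue* $(R,j)$ consists of this tape and the late readers of $R$ at layer $j$, sorted by position, with ties broken by identifier. The register is *small* at layer $j$ if it has had at most $S$ writers in layers $1,\dots,j$, and *large* otherwise.

In layer $j\le T$, the scheduler does the following for each register $R$.

1. All early readers read and *continue*.
2. If $R$ is small, the late reader with the least position reads and continues.
3. If $R$ is large, then for each late reader whose immediate predecessor in the queue is a writer, that writer performs its pending write. The reader then reads and continues.
4. The late writers of this layer with label $0$ write and continue, in order of identifier.

The processes running at layer $j+1$ are exactly those that continued. Layer $T+1$ performs no steps and serves only to select processes. Afterwards everybody may be scheduled fairly, so no crashes are needed. These rules are content-oblivious.

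**Lemma 4.1 (Responses).** *An early reader obtains the initial value. In rule 2, the reader obtains the value of the last writer of $R$ that continued in an earlier layer, or the initial value if there is none. In rule 3, it obtains its predecessor's value.*

*Proof.* A write to $R$ in layer $j$ requires a late reader or writer of $R$ in that layer, so $\tau_R\le j$. Then no later layer has an early reader of $R$, and within layer $j$ the early readers go first. For rule 2, a small register was small in all earlier layers, so rule 3 has never written it. The last claim is immediate. ∎

The *status* of a process at layer $a$ is "not running", or else its local state before it uses $\omega_{p,a}$. It depends only on the columns of $\omega$ before $a$. Let $\mathcal F_a$ be the σ-algebra generated by columns $1,\dots,a$.

## 5 Erasure

The following theorem holds for every protocol and all parameters $\tau,\theta$.

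**Theorem 5.1 (Variance).** *Fix a layer $r\le T+1$. For each $p$ active at layer $r$, let $f_p\in\ell^2$ be a function of $p$, its status and $\omega_{p,r}$, with $\|f_p\|\le1$. Put $f_p=0$ for all other $p$. Then $F=\sum_pf_p$ satisfies*
$$\operatorname{Var}F\le 2\,\mathbb E\sum_p\|f_p\|^2+1 .$$

Write $\omega\setminus c$ for the array with cell $c$ blanked. Let $G_b(\omega)$ be the average of $F$ over the columns after $b$. For a cell $c=(q,b)$, put
$$\Delta_c(\omega)=G_b(\omega)-G_b(\omega\setminus c),\qquad \mathcal E_b=\sum_q\mathbb E\|\Delta_{(q,b)}\|^2 .$$
Note that $\Delta_{(q,b)}=0$ unless $q$ is active at layer $b$. Applying Lemma 3.2 to each column, conditionally on the earlier ones, gives
$$\operatorname{Var}F\le\sum_{a=1}^r\mathcal E_a,\qquad\text{where}\quad \mathcal E_r=\mathbb E\sum_p\|f_p\|^2. \tag{1}$$
For the rest of this section we fix $a<r$ and bound $\mathcal E_a$ by the later terms.

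### 5.1 Exposed cells

Given $p$, write $\omega'=\omega\setminus(p,a)$. A cell $(q,b)$ with $a<b\le r$ is *touched* if $q$ has different statuses at layer $b$ in the runs of $\omega$ and $\omega'$. Order cells by column and then by process. A touched cell is *exposed for $p$* if all earlier touched cells are blank. Whether $(q,b)$ is exposed is $\mathcal F_b$-measurable and does not depend on that cell's own content.

**Lemma 5.2 (Few cells are exposed).** *If $(q,b)$ is exposed for $p$, then $p$ is active at layer $a$ and accesses some register $R$. Moreover, either $(q,b)=(p,a+1)$, or $q$ is a late reader of $R$ at layer $b-1$ in both runs. At most $2S$ cells are exposed for $p$.*

*Proof.* If $p$ is not active, the two runs coincide. Otherwise, all touched cells in columns before $b$ are blank. So in every layer before $b$ the two runs have the same active processes, with the same statuses and cells, except for $p$ at layer $a$.

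Apart from $p$'s own step, a difference in status must therefore come from a process that is active in both runs and whose step has different outcomes. The outcome of a writer or an early reader depends only on its own status and cell. By Lemma 4.1, late readers of registers other than $R$ are also unaffected. This proves the first two claims.

For the count, take the last exposed cell and consider the layers preceding its column.

- Where $R$ is large in both runs, the queues differ at most by $p$, so only $p$'s successor is affected. Since $p$ belongs to at most one queue, this contributes at most one cell in total.
- Where $R$ is small in both runs, at most two readers per layer are affected.
- Otherwise $R$ has exactly $S+1$ writers in the run of $\omega$, including $p$. At most one reader per layer continues in the run of $\omega'$. Over all such layers, at most $S+1$ readers continue in the run of $\omega$, since each uses a different one of these writers.

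Including $(p,a+1)$, the total is at most $2T+S+3\le2S$. ∎

We also need to know how many processes can expose a given cell $c=(q,b)$. Let $\beta^-(c)$ be the number of $p$ for which $c$ is exposed. Let $\beta^+(c)$ be the sum, over all $p$ with $\omega_{p,a}$ blank, of the probability that $c$ becomes exposed for $p$ when $\omega_{p,a}$ alone is redrawn.

**Lemma 5.3 (Few processes expose a cell).** *There is an event $\mathcal G$ of probability at least $1-nTe^{-L}$ on which*
$$\beta^-(c)+2\beta^+(c)\le11L^4$$
*for every $c=(q,b)$ with $a<b\le r$ such that $q$ is running at layer $b$.*

*Proof.* Consider a queue $(R,j)$ and one of the two types, reader or writer. Let $\lambda$ be the expected number, given $\mathcal F_{a-1}$, of layer-$a$ processes of that type that join the queue. Given $\mathcal F_{a-1}$, the processes join independently and have uniform positions.

If $\lambda\ge L$, divide $[0,1]$ into $\lfloor\lambda/L\rfloor$ equal intervals. Let $\mathcal G$ be the event that every such interval, for every queue and type, contains the position of one of the corresponding processes. Each interval is missed with probability at most $e^{-L}$. There are at most $n$ intervals in all, since a process joins at most one queue. This gives the probability bound.

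On $\mathcal G$, for every queue and type:

$(\ast)$ If an interval $J$ has none of these processes in its interior, then $\lambda|J|\le4L$. Consequently, if at most $S$ of them joined, then $\lambda\le4L(S+1)$.

Now let $q$ be running at layer $b$, so that it continued at layer $j=b-1$. Apart from the case $p=q$, which contributes at most one to $\beta^-$ and nothing to $\beta^+$, Lemma 5.2 lets us assume that $q$ was a late reader of a register $R$ accessed by $p$.

*Suppose $R$ is large at layer $j$.* Erasing $p$ matters only if $p$ is $q$'s predecessor, or is one of exactly $S+1$ writers of $R$. Activating $p$ matters only if it joins the queue between $q$ and its predecessor. By $(\ast)$ for the two types, $\beta^+(c)\le8L$.

*Suppose $R$ is small at layer $j$.* Erasing $p$ matters only if it is one of the at most $S$ writers. Activating $p$ matters only if it is a late reader ahead of $q$, or a writer of $R$. The first possibility contributes at most $4L$, by $(\ast)$. A writer joins the queue $(R,j)$ with probability $1/(T+1)$, so by $(\ast)$ the second contributes at most $4L(S+1)(T+1)$.

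In both cases $\beta^-(c)\le S+2$ and $\beta^+(c)\le5L^4$. ∎

### 5.2 The asynchronous coupling

The next identity trades the erasure of a cell at layer $a$ for erasures at later layers.

**Lemma 5.4 (Erasure).** *Let $A_c$ be the event that $c$ is exposed for $p$. On $A_c$, let $w_c=(1-\rho)^{-(i-1)}$, where $c$ is the $i$-th touched cell. Then $w_c\le2$ and*
$$\Delta_{(p,a)}(\omega)=\sum_c\mathbb E\big[\,w_c\mathbf 1_{A_c}\big(\Delta_c(\omega)-\Delta_c(\omega')\big)\,\big|\,\mathcal F_a\big].$$

*Proof.* Start from $\omega^0=\omega$. Let $c_i$ be the $i$-th touched cell of $\omega^{i-1}$, if there is one, and put $\omega^i=\omega^{i-1}\setminus c_i$. Blanking a cell changes no status in its own or an earlier column. Hence $c_1,\dots,c_i$ remain the first $i$ touched cells, and all are exposed.

By Lemma 5.2 the procedure stops after $m\le2S$ rounds. This also gives $w_c\le(1-\rho)^{-2S}\le2$. In $\omega^m$ every touched cell is blank, so $F(\omega^m)=F((\omega^m)')$. Therefore
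$$F(\omega)-F(\omega')=\sum_{i=1}^m\big[F(\omega^{i-1})-F(\omega^i)\big]-\sum_{i=1}^m\big[F((\omega^{i-1})')-F((\omega^i)')\big].$$

Fix a possible sequence $c_1,\dots,c_i$. It occurs exactly when these are the first $i$ touched cells of the array obtained from $\omega$ by blanking $c_1,\dots,c_{i-1}$. Neither this event nor that array depends on the original contents of the $i-1$ blanked cells. These cells lie after column $a$ and are all blank with probability $(1-\rho)^{i-1}$. Summing over $c_1,\dots,c_{i-1}$, we get for every bounded $\varphi$
$$\mathbb E\big[\mathbf 1_{\{c_i=c\}}\varphi(\omega^{i-1})\,\big|\,\mathcal F_a\big]=(1-\rho)^{-(i-1)}\,\mathbb E\big[\mathbf 1_{A_c}\mathbf 1_{\{c\text{ is the }i\text{-th touched cell}\}}\,\varphi(\omega)\,\big|\,\mathcal F_a\big].$$

Apply this to each bracket, and sum over $i$ and $c$. For $c=(q,b)$, both $A_c$ and $w_c$ are $\mathcal F_b$-measurable, so we may average over the columns after $b$. This turns $F(\omega)-F(\omega\setminus c)$ into $\Delta_c(\omega)$, and likewise for $\omega'$. ∎

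### 5.3 Proof of Theorem 5.1

The term for $c$ in Lemma 5.4 vanishes if $c$ is blank. Since $A_c$ does not depend on the content of $c$, Lemma 5.2 gives
$$\sum_c\Pr[A_c\text{ and }c\text{ is not blank}\mid\mathcal F_a]\le2S\rho .$$
By Cauchy–Schwarz and $w_c\le2$,
$$\|\Delta_{(p,a)}\|^2\le16S\rho\sum_c\mathbb E\big[\mathbf 1_{A_c}\big(\|\Delta_c(\omega)\|^2+\|\Delta_c(\omega')\|^2\big)\,\big|\,\mathcal F_a\big].$$

Take expectations and sum over $p$. The first terms contribute $\mathbb E[\beta^-(c)\|\Delta_c\|^2]$. For the second terms, $\omega'$ is independent of $\omega_{p,a}$ and has the law of $\omega$ conditioned on that cell being blank. They therefore contribute $(1-\rho)^{-1}\mathbb E[\beta^+(c)\|\Delta_c\|^2]$. Thus
$$\mathcal E_a\le16S\rho\;\mathbb E\sum_c\big(\beta^-(c)+2\beta^+(c)\big)\|\Delta_c\|^2 .$$

On $\mathcal G$, Lemma 5.3 applies to every nonzero term. Off $\mathcal G$ there are at most $nT$ terms, each at most $3n\cdot(2n)^2$. Since $e^{-L}\le n^{-10}$, we obtain
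$$\mathcal E_a\le\frac{176}{L^2}\sum_{b=a+1}^r\mathcal E_b+n^{-4}.$$
Induction downwards from $a=r-1$ now gives
$$\sum_{a=1}^r\mathcal E_a\le(1+176/L^2)^T(\mathcal E_r+Tn^{-4})\le2\mathcal E_r+1 .$$
Together with (1), this proves the theorem. ∎

## 6 The Lower Bound

### 6.1 Choosing the parameters

Let $e(R)$ be the expected number of early writers of $R$, and $d(R)$ the expected number of its late readers, both over layers $1,\dots,T$. Let $m_i$ be the expected number of processes active at layer $T+1$ that have decided $i$.

**Lemma 6.1 (Balance).** *For every protocol and every $\theta$, there is $\tau$ with $d(R)=4e(R)$ for all $R$. If the protocol is valid, $\tau$ and $\theta$ can be chosen so that also $m_0=\dots=m_k$.*

*Proof.* The parameter space is compact, convex and metrizable in the product topology. Generate each input by comparing a uniform variable with the partial sums of $\theta$. A run then depends on the parameters only through finitely many comparisons. At any fixed parameter value, almost surely none of these is a tie. Dominated convergence shows that $e(R)$, $d(R)$ and $m_i$ are continuous.

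Let $\bar m$ be the average of the $m_i$, and let $\sigma=\sum_i(\bar m-m_i)^+$. Apply Lemma 3.3 to the map
$$\tau_R\mapsto\min\{T,(\tau_R+d(R)-4e(R))^+\},\qquad \theta_i\mapsto\frac{\theta_i+(\bar m-m_i)^+}{1+\sigma}.$$
For the first claim, keep $\theta$ fixed instead.

At a fixed point, $0<\tau_R<T$ gives $d(R)=4e(R)$ directly. If $\tau_R=0$, then $e(R)=0$ and $d(R)\le4e(R)$. If $\tau_R=T$, then $d(R)=0$ and $d(R)\ge4e(R)$. Equality holds in every case.

Finally, $\sigma\theta_i=(\bar m-m_i)^+$ for all $i$. If $\sigma>0$, some $i$ has $m_i>\bar m\ge0$, and hence $\theta_i=0$. Validity then forces $m_i=0$, a contradiction. So $\sigma=0$ and the $m_i$ are equal. ∎

### 6.2 Many processes survive

Let $N_a$ be the expected number of active processes at layer $a$.

**Lemma 6.2 (Survival).** *If $d(R)=4e(R)$ for all $R$, then $N_{T+1}\ge\sqrt n$.*

*Proof.* We have $N_1=\rho n$, and $N_{a+1}$ is $\rho$ times the expected number of processes that continue at layer $a$. In particular $N_{a+1}\le\rho N_a$. Fix $a\le T$.

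*Early writers.* A register with early writers at layer $a$ has $\tau_R>a-1$, so all its late readers lie in layers at least $a$. The expected number of early writers at layer $a$ is therefore at most
$$\sum_{R:\,\tau_R>a-1}e(R)\le\frac14\sum_{b\ge a}N_b\le\frac{N_a}2 .$$

*Early readers and late writers.* All early readers continue. A late writer continues with probability $1/(T+1)\ge1/L$.

*Late readers.* Let $X_R$ and $Y_R$ count the readers and the writers in the queue $(R,a)$, and let $x_R,y_R$ be their means. If $x_R>0$, then $\tau_R<a$, so all early writers of $R$ lie in layers at most $a$. Hence
$$y_R\ge\frac{e(R)}{T+1}\ge\frac{x_R}{4L}. \tag{2}$$

Positions in this queue have no effect before layer $a$. So, given its members and whether $R$ is small, its order is uniform. If $X_R\ge1$ and $R$ is small, exactly one reader continues. If $X_R\ge 1$ and $R$ is large, the conditional expected number that continue is
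$$\frac{X_RY_R}{X_R+Y_R}\ge\tfrac12\min(X_R,Y_R).$$

*Registers with $x_R\ge L^4$.* Theorem 5.1 gives $\operatorname{Var}X_R\le2x_R+1$. Applied to each layer's contribution to $Y_R$, it gives $\operatorname{Var}Y_R\le T(2y_R+T)$. By (2), $y_R\ge L^3/4$.

Chebyshev's inequality shows that, with probability at least $1/2$, both $X_R\ge x_R/2$ and $Y_R\ge y_R/2>S$. On this event $R$ is large. So at least $x_R/(32L)$ of its readers continue in expectation.

*Registers with $x_R<L^4$.* Let $Z$ be the sum of their $x_R$. Apply Theorem 5.1 with $f_p$ the unit vector of $R$ whenever $p$ is a late reader of such a register $R$. Summing over these registers,
$$\sum_R\mathbb EX_R^2\le(L^4+2)Z+1 .$$
By Cauchy–Schwarz,
$$\sum_R\Pr[X_R\ge1]\ge\frac{Z^2}{(L^4+2)Z+1}\ge\frac{Z-1}{2L^4}.$$

When $X_R\ge1$, at least half a reader continues in conditional expectation, unless $R$ is large and $Y_R=0$. In that exceptional case, none of the first $S+1$ writers of $R$ has label $a$. Each writer's label is independent of the earlier cells and of its being a writer of $R$. So the exception has probability at most $e^{-L}\Pr[R\text{ has a writer}]$, and these probabilities sum to at most $nTe^{-L}$. Hence these registers contribute at least $(Z-2)/(4L^4)$ continuing readers in expectation.

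Adding up the cases, at least $(N_a/2-2)/(4L^4)$ processes continue in expectation. Whenever $N_a\ge8$, it follows that
$$N_{a+1}\ge\frac{\rho N_a}{16L^4}\ge L^{-13}N_a .$$
Our choice of $T$ ensures $nL^{-13(T+1)}\ge\sqrt n$, so induction on $a$ completes the proof. ∎

### 6.3 Proof of Theorem 2.1

Take $\tau$ and $\theta$ from Lemma 6.1. Every process active at layer $T+1$ has either decided, or has taken $T$ steps and is about to take another. Let $M_i$ count those that decided $i$, and let $M_\bot$ count the rest.

By Theorem 5.1 and Chebyshev's inequality, any one of these counts with mean $m\ge1$ is zero with probability at most $3/m$. We may assume $24(k+1)^2<\sqrt n$, since the theorem is otherwise trivial. By Lemma 6.2 there are two cases.

- If $\mathbb EM_\bot\ge\sqrt n/2$, some process needs more than $T$ steps, except with probability at most $6/\sqrt n$.
- Otherwise every $M_i$ has mean at least $\sqrt n/(2(k+1))$. All $k+1$ values are then decided, except with probability at most $6(k+1)^2/\sqrt n$.

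By averaging, we can fix the inputs and the scheduler's own randomness without lowering the probability. This yields a deterministic content-oblivious adversary. ∎

## 7 Case Studies

### 7.1 Consensus and set agreement

**Corollary 7.1.** *Randomized wait-free binary consensus from registers has expected individual step complexity $\Omega(\log n/\log\log n)$ against a content-oblivious adversary. The same holds for $k$-set agreement with $k+1$ input values, for $k\le n^{1/5}$.*

*Proof.* Agreement excludes the second alternative of Theorem 2.1. So some process takes more than $T$ steps with probability $1-o(1)$. ∎

### 7.2 Conciliators and shared coins

A *conciliator* [4] is a valid protocol that needs to achieve agreement only with some probability $\delta$. A *weak shared coin* has no inputs and guarantees, for each bit, that with probability at least $\delta$ every output equals that bit.

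**Corollary 7.2.** *A binary conciliator or weak shared coin that always finishes within $T$ steps per process has $\delta=O(n^{-1/2})$ against a content-oblivious adversary.*

*Proof.* For conciliators, apply Theorem 2.1 with $k=1$. For coins, use the first part of Lemma 6.1. By Lemma 6.2, one of the two bits is output by at least $\sqrt n/2$ processes of layer $T+1$ in expectation. By Theorem 5.1 and Chebyshev's inequality, that bit is absent with probability at most $6/\sqrt n$. ∎

## 8 Counterexamples

Three natural simplifications of the scheduler fail.

*Trivial opening times.* If every register opens at time $0$, then in $\mathit{private}$ only one reader continues at layer $2$. If every register opens at time $T$, no writer continues at all.

*Serving every read from a tape.* Suppose rule 3 were used for small registers too. A process that writes its own single-writer register and then reads it back could never continue, because nobody else can be on that register's tape.

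*Ignoring pending operations.* The scheduler inspects the type and location of a step before allowing it. Some such information is essential: against an oblivious adversary, the protocol of [5] is faster than our bound.

## 9 Related Work

*Lower bounds for consensus.* The closest earlier result is by Attiya and Censor-Hillel [9]. They show that the probability of running long under a weak adversary cannot decay faster than exponentially, which bounds the expected individual cost only by a constant. The bounds of Aspnes and Ellen [6] grow with the number of input values and are constant for binary inputs. The quadratic bound of Attiya and Censor [8] requires an adversary that sees coin flips.

*Weak adversaries.* Our bound nearly matches Aumann's protocol [10]. Faster protocols assume an oblivious adversary: $O(\log\log n)$ steps with registers [5], and $O(\log^*n)$ with unit-cost snapshots [5] or max registers [7]. Leader election is a different problem [2, 17], and our proof does not apply to it.

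*Scheduling techniques.* Holding a process just before a write is the covering technique of Burns and Lynch [14]. Releasing held copies to restore a register's contents appears in the cloning argument of Fich, Herlihy and Shavit [16]. Randomized layered executions were used by Alistarh, Aspnes, Giakkoupis and Woelfel [1] for a renaming lower bound. The update of $\theta$ in Lemma 6.1 is modelled on Nash's map [20].

*Couplings.* Labelled presampling tapes, asynchronous coupling and erasure come from Clutch [18]. We borrow these terms for analogous constructions, and our proofs are not mechanized. Clutch's tapes are ghost state and its erasure is exact. Our tapes consist of real processes, and erasure yields a variance estimate. Showing that the discrepancy between two runs dies out is also the idea behind disagreement percolation [12].

## 10 Conclusion

Against a content-oblivious adversary, the expected individual step complexity of binary consensus lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. Hiding values alone therefore cannot improve on Aumann's protocol by more than a factor of $O(\log\log n)$. That last factor remains open. It arises because our scheduler keeps only a $1/\operatorname{polylog}n$ fraction of the processes in each layer. Keeping a constant fraction would give the exact bound.
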